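\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\dd{\mathrm d}
\newcommand\tX{\widetilde X}
\newcommand\tY{\widetilde Y}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Cl{Cl}
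\DeclareMathOperator\Syz{Syz}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\lead{lead}

\begin{document}

\title{Factoriality of threefolds with ordinary multiple points\\ in an arbitrary smooth fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a very ample line bundle on a smooth complex projective fourfold $Y$. Let $X\in|dL|$ be a threefold whose singularities are ordinary points of multiplicities $m_1,\dots,m_s$. We prove that $X$ is factorial if $\sum(m_i-1)^2<(d-1)^2$, with no restriction on $Y$, $L$ or $d$. The bound is sharp over the class of all such fourfolds, and in this sense it solves a problem of Park and Popa. The main step is to show that the destabilizing curve attached to a generic plane projection of a fat point scheme lifts to the ambient space. This also gives a Reider-type theorem for fat points in $\P^n$ whose numerical conditions do not depend on $n$.

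\medskip\noindent\textbf{Mathematics Subject Classification (2020)}\enspace 14C20 $\cdot$ 14J30 $\cdot$ 14J17 $\cdot$ 14F17
\end{abstract}

\section{Introduction}

A normal variety is \emph{factorial} if all its Weil divisors are Cartier. For a threefold with isolated singularities this property depends on the position of the singular points as well as on their analytic type. For nodal hypersurfaces it is governed by an interpolation problem, see \cite{Cyn}. One expects that a non-factorial threefold of large degree is very singular, and the problem is to say how singular it has to be.

A point of multiplicity $m\geq2$ on a divisor in a smooth fourfold is \emph{ordinary} if its projectivized tangent cone is a smooth surface in $\P^3$. For $m=2$ this is a node. Cheltsov \cite{Che} proved that a hypersurface of degree $d$ in $\P^4$ with fewer than $(d-1)^2$ nodes and no other singularities is factorial, and Kloosterman \cite{Klo1} found a second proof. Nodal complete intersections were treated in \cite{Kos}, \cite{CR} and \cite{Klo2}.

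Much less has been published about higher multiplicities. Polizzi, Rapagnetta and Sabatino \cite[Theorem B]{PRS} proved that a section of degree $d$ of a smooth complete intersection fourfold, with ordinary points of multiplicities $m_i$, is factorial if
\begin{equation}\label{eq:linear}
m_1+\dots+m_s<d.
\end{equation}
For hypersurfaces in $\P^4$ they conjectured that $\sum(m_i-1)^2<(d-1)^2$ suffices \cite[Conjecture D]{PRS}. Park and Popa \cite[Corollary 12.2]{PP} established the criterion \eqref{eq:linear} on an arbitrary smooth fourfold, allowing also further factorial singularities. They asked for sharp bounds in this generality \cite[Remark 12.3]{PP}.

For threefolds with only ordinary points we replace \eqref{eq:linear} by a quadratic inequality, which is the same for all fourfolds.

\begin{mainthm}
Let $Y$ be a smooth projective fourfold and let $L$ be a very ample line bundle on $Y$. Let $d\geq 1$ and let $X\in|dL|$ be a divisor whose only singularities are ordinary points of multiplicities $m_1,\dots,m_s$. If
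\begin{equation}\label{eq:main}
\sum_{i=1}^s(m_i-1)^2<(d-1)^2,
\end{equation}
then $X$ is factorial, and the restriction map $\Pic(Y)\to\Cl(X)$ is an isomorphism.
\end{mainthm}

The number $(d-1)^2$ cannot be increased for any $d\geq2$. Its leading term is optimal on every fourfold which contains a plane, see Proposition \ref{prop:sharp}. For nodal $X$ the theorem allows $d^2-2d$ nodes, while \eqref{eq:linear} allows $\lfloor(d-1)/2\rfloor$. The special case $Y=\P^4$ is the statement conjectured in \cite{PRS}.

The same method gives two more results. The first one improves the bound on complete intersections. For nodal threefolds in $\P^5$ with $d\geq d_1$ it is due to Kosta \cite{Kos}.

\begin{thmA}
Let $Y\subset\P^n$ be a smooth complete intersection fourfold of type $(d_1,\dots,d_{n-4})$, let $L=\cO_Y(1)$ and put $t=\sum(d_j-1)$. Then the Main Theorem holds with \eqref{eq:main} replaced by
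$$\sum_{i=1}^s(m_i-1)^2<(d-1)(d-1+t).$$
\end{thmA}

The second one concerns interpolation. For $n=2$ it is what Reider's method \cite{Rei} gives on the blow-up of the plane.

\begin{thmB}
Let $p_1,\dots,p_s$ be distinct points of $\P^n$, $n\geq2$. Let $k\geq1$ and $\mu_1,\dots,\mu_s\geq2$ be integers with $\sum\mu_i^2\leq k^2-2$. Suppose that the fat point scheme $\sum(\mu_i-1)p_i$ does not impose independent conditions on forms of degree $k-3$. Then there are an effective $1$-cycle $\Gamma$ in $\P^n$ of degree $b$, with $0<b<k/2$, and integers $0\leq\delta_i\leq\mult_{p_i}\Gamma$ such that
$$\sum_{i=1}^s\delta_i(\mu_i-\delta_i)\geq b(k-b).$$
\end{thmB}

A non-Cartier divisor on $X$ produces a linear relation among jets at the singular points. We project this relation to a plane, as is done for nodes in \cite{CP} and \cite{Che}. In the plane it is supported on a destabilizing curve, by the arguments of Reider, Miyaoka and Sakai \cite{Rei}, \cite{Miy}, \cite{Sak}. The new step is to differentiate with respect to the projection. The projected relation satisfies differential equations of the kind found by John \cite{John} for the X-ray transform. We show that its polar part along the curve satisfies them too, and this forces the curve to lift, much as Cayley's equations detect Chow forms \cite[Chapter 4]{GKZ}. The final contradiction, a curve in the base locus of a Jacobian ideal, is of the same type as in \cite{Klo1}.

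All varieties in the statements above are defined over $\C$.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

The goal of this section is Theorem \ref{thm:base}. Besides the Zariski decomposition and the Hodge index theorem, we use two classical results on a smooth projective surface $S$ over an algebraically closed field of characteristic $0$.

\begin{theorem}[Bogomolov \cite{Bog}, see also \cite{Rei}]\label{thm:bog}
Let $\mathcal E$ be a vector bundle of rank $2$ on $S$ with $c_1^2>4c_2$. Then there is an exact sequence
$$0\to\cO(G)\to\mathcal E\to\mathcal I_W\otimes\cO(G')\to0,$$
where $W$ is finite, $(G-G')^2\geq c_1^2-4c_2$, and $G-G'$ has positive degree on all ample divisors.
\end{theorem}

By the Hodge index theorem, $G-G'$ then has positive degree on every nonzero nef class.

\begin{theorem}[Bogomolov--Sommese, {\cite[Corollary 6.9]{EV}}]\label{thm:bs}
If $B$ is a simple normal crossing divisor on $S$, then there is no nonzero map from a big line bundle to $\Omega^1_S(\log B)$.
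\end{theorem}

Let $n\geq2$ and $R=\C[x_0,\dots,x_n]$. We fix distinct points $p_1,\dots,p_s\in\P^n$ together with coordinate vectors, denoted by the same letters. Let $\cO_{p_i}(t)$ be the module of homogeneous rational functions of degree $t$ which are regular at $p_i$, and let $\fm_i$ be the maximal ideal of $p_i$.

\begin{definition}[Relations]
A \emph{relation of degree $t$} is a tuple $\lambda=(\lambda_1,\dots,\lambda_s)$ of linear forms $\lambda_i:\cO_{p_i}(t)\to\C$ such that each $\lambda_i$ vanishes on $\fm_i^{n_i}\cO_{p_i}(t)$ for some $n_i$, and $\sum_i\lambda_i(F)=0$ for all $F\in R_t$. We then say that $\lambda$ is \emph{supported on} $\sum n_ip_i$. For $F\in R_e$ we define a relation $F\lambda$ of degree $t-e$ by $(F\lambda)_i(f)=\lambda_i(Ff)$.
\end{definition}

A fat point scheme imposes independent conditions on $R_t$ exactly when it supports no nonzero relation of degree $t$.

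For the rest of the section we fix integers $k\geq1$ and $\mu_i\geq2$ with
$$\Delta:=k^2-\sum_{i=1}^s\mu_i^2\geq2.$$
We write $\Lambda$ for the space of relations of degree $k-3$ supported on $\sum(\mu_i-1)p_i$, and we assume that $\Lambda\neq0$.

\begin{theorem}[Base curves]\label{thm:base}
Let $\lambda^1,\dots,\lambda^r\in\Lambda$, not all zero, and let $e\geq0$ be an integer with $2e<k+\sqrt\Delta$. Then the space
$$\Syz_e=\Big\{(F_1,\dots,F_r)\in R_e^{\oplus r}:\ \sum_j F_j\lambda^j=0\Big\}$$
fails to generate the bundle $\cO_{\P^n}(e)^{\oplus r}$ at infinitely many points.
\end{theorem}

\subsection{The generic projection}

Let $A=(a_{\alpha v})$, where $0\leq\alpha\leq2$ and $0\leq v\leq n$, be a matrix of indeterminates. Let $K$ be an algebraic closure of $\C(a_{\alpha v})$. We work on the plane $\P^2_K$ with coordinates $y_0,y_1,y_2$. The points $q_i=[Ap_i]$ are distinct and lie off the line $y_0=0$. We put $V=\P^2_K\setminus\{q_1,\dots,q_s\}$. At $q_i$ we use the local coordinates
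$$u_\beta=\frac{y_\beta}{y_0}-\frac{(Ap_i)_\beta}{(Ap_i)_0},\qquad\beta=1,2,$$
which generate its maximal ideal $\fn_i$.

The derivations $\nabla_{\alpha v}=\partial/\partial a_{\alpha v}$ extend uniquely to commuting derivations of $K$. We let them act on $K(y_0,y_1,y_2)$ through the coefficients. Put
$$\partial_\alpha=\frac{\partial}{\partial y_\alpha},\qquad T_v=\sum_\alpha y_\alpha\nabla_{\alpha v}.$$
The $T_v$ commute with each other and with all $\nabla_{\alpha w}$, and $[\partial_\alpha,T_v]=\nabla_{\alpha v}$. For a linear form $\ell=\sum\ell_vx_v$ with coefficients in $K$ we write $\nabla_{\alpha\ell}=\sum\ell_v\nabla_{\alpha v}$ and $T_\ell=\sum\ell_vT_v$. All these derivations preserve regularity at any given point. So they act on the sheaf $\bigoplus_m\cO(-m)$, on its cohomology and on its local cohomology.

The group $H^2_{q_i}(\cO(-m))$ has the $K$-basis $y_0^{-m}u_1^{-j_1}u_2^{-j_2}$ with $j_1,j_2\geq1$. For $m=3$ let $\Res_i$ be the coefficient of the element with $j_1=j_2=1$. The pairing $\Res_i(f\eta)$ identifies $H^2_{q_i}(\cO(-m))$ with the space of linear forms on $\cO_{q_i}(m-3)$ which vanish on a power of $\fn_i$. There is an exact sequence
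\begin{equation}\label{eq:local}
0\to H^1(V,\cO(-m))\to\bigoplus_iH^2_{q_i}(\cO(-m))\to H^0(\P^2_K,\cO(m-3))^*,
\end{equation}
whose last map is given by the sum of residues.

The residue of a derivative with respect to $u_1$ or $u_2$ is zero. It follows that
\begin{equation}\label{eq:res}
\Res_i(\nabla_{\alpha v}\eta)=\nabla_{\alpha v}\Res_i(\eta),\qquad\Res_i(\partial_\alpha\eta')=0
\end{equation}
for $\eta$ of degree $-3$ and $\eta'$ of degree $-2$. For $\partial_0$ one uses the identity $\partial_0(y_0^{-2}f)=-y_0^{-3}\sum_\beta\partial(w_\beta f)/\partial w_\beta$, where $f$ is a function of $w_\beta=y_\beta/y_0$, $\beta=1,2$.

Let $\lambda$ be a relation of degree $m-3$, extended $K$-linearly. By \eqref{eq:local} there is a unique class $\psi(\lambda)\in H^1(V,\cO(-m))$ such that
$$\Res_i(f\psi(\lambda))=\lambda_i(f(Ax))\quad\text{for all $i$ and all }f\in\cO_{q_i}(m-3).$$
The same formula defines $\psi(\ell\lambda)$ when $\ell$ has coefficients in $K$. If $\lambda_i$ vanishes on $\fm_i^j$, then $\fn_i^j$ annihilates the component of $\psi(\lambda)$ at $q_i$.

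\begin{lemma}\label{lem:psi}
If $\lambda\neq0$, then $\psi(\lambda)\neq0$. Moreover
\begin{equation}\label{eq:psi}
\nabla_{\alpha\ell}\psi(\lambda)=-\partial_\alpha\psi(\ell\lambda),\qquad T_\ell\psi(\lambda)=(m-1)\psi(\ell\lambda),
\end{equation}
and $\psi(\ell\lambda)=y_\beta\psi(\lambda)$ for $\ell=(Ax)_\beta$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_i\neq0$, and let $j$ be maximal such that $\lambda_i$ is nonzero on $\fm_i^j$. After trivializing $\cO(1)$, the map $w\mapsto\lambda_i(w^j)$ is a nonzero complex polynomial on $\fm_i/\fm_i^2$. The differential of $u_1(Ax)$ at $p_i$ is a generic point of this vector space. Hence $\lambda_i(f(Ax))\neq0$ for $f=y_0^{m-3}u_1^j$.

Write $\nabla=\nabla_{\alpha v}$. By \eqref{eq:res} and the chain rule,
\begin{align*}
\Res_i(f\,\nabla\psi(\lambda))&=\nabla\big(\lambda_i(f(Ax))\big)-\lambda_i\big((\nabla f)(Ax)\big)
=\lambda_i\big(x_v(\partial_\alpha f)(Ax)\big)\\
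&=\Res_i\big((\partial_\alpha f)\,\psi(x_v\lambda)\big)=-\Res_i\big(f\,\partial_\alpha\psi(x_v\lambda)\big).
\end{align*}
This gives the first identity. The second follows from Euler's formula, because $\psi(\ell\lambda)$ has degree $1-m$. The last assertion is immediate from the definition.
\end{proof}

Let $\mathcal K_m$ be the constant sheaf of homogeneous rational functions of degree $-m$. We call
$$\cP_m=H^0(V,\mathcal K_m/\cO(-m))$$
the space of \emph{polar parts}. Our derivations act on $\bigoplus_m\cP_m$ and commute with the boundary maps $\cP_m\to H^1(V,\cO(-m))$. For $m\geq1$, a polar part with zero boundary is represented by a unique rational function.

\begin{lemma}\label{lem:unique}
Let $\rho\in\cP_m$ have zero boundary. If $\rho$ is annihilated by a nonzero form of degree less than $m$, then $\rho=0$.
\end{lemma}

\begin{proof}
The product of this form and the rational function representing $\rho$ is regular on $V$ and has negative degree. So it is zero.
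\end{proof}

\subsection{The polar divisor}

Let $S\to\P^2_K$ be the blow-up of $q_1,\dots,q_s$, with exceptional curves $E_i$, and let $H$ be the class of a line. Put
$$M=kH-\sum\mu_iE_i.$$
Since $M^2=\Delta>0$ and $M\cdot H>0$, the divisor $M$ is big. We regard $\cO_S(-M)$ as a subsheaf of $\mathcal K_k$.

Let $S_i$ be the base change of $S$ to the local ring of $q_i$, and let $\nu\geq1$. Using the two standard charts, one sees that $H^1(S_i,\cO(\nu E_i))$ has the basis $u_1^{-j_1}u_2^{-j_2}$ with $j_1,j_2\geq1$ and $j_1+j_2\leq\nu$. Thus restriction to $S_i\setminus E_i$ gives an identification
\begin{equation}\label{eq:order}
H^1(S_i,\cO(\nu E_i))=\{\eta\in H^2_{q_i}(\cO):\ \fn_i^{\nu-1}\eta=0\}.
\end{equation}
Comparing the Leray sequence of $S\to\P^2_K$ with \eqref{eq:local}, we find that for $\lambda\in\Lambda$ the class $\psi(\lambda)$ extends uniquely to a class in $H^1(S,\cO(-M))$. We keep the same name for it.

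The next statement is a form of the Reider--Miyaoka--Sakai argument.

\begin{proposition}\label{prop:D}
There is an effective divisor $D$ on $S$ with the following properties.
\begin{itemize}
\item[a)] $(M-2D)^2\geq\Delta$ and $(M-2D)\cdot H>0$.
\item[b)] For every $\lambda\in\Lambda$ the class $\psi(\lambda)$ is the boundary of a unique section $\sigma(\lambda)$ of $\cO_S(D-M)/\cO_S(-M)$.
\item[c)] For every component $C$ of $D$, some $\sigma(\lambda)$ has nonzero restriction to $C$. In particular $(M-D)\cdot C\leq0$.
\end{itemize}
\end{proposition}

\begin{proof}
First fix $0\neq\lambda\in\Lambda$. The class $\psi(\lambda)$ defines an extension
$$0\to\cO\to\mathcal E\to\cO(M)\to0$$
with $c_1^2-4c_2=\Delta$. Let $\cO(G)\subset\mathcal E$ be given by Theorem \ref{thm:bog}. From $(2G-M)\cdot H>0$ we get $\operatorname{Hom}(\cO(G),\cO)=0$. So the map $\cO(G)\to\cO(M)$ is nonzero, and $G\sim M-D_\lambda$, where $D_\lambda$ is its zero divisor. This divisor satisfies a). The extension splits after pull-back to $\cO(M-D_\lambda)$. Hence $\psi(\lambda)$ is the boundary of a section $\sigma(\lambda)$ of $\cO(D_\lambda-M)/\cO(-M)$.

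Suppose that $\sigma(\lambda)$ vanishes on a component $C$ of $D_\lambda$. Then the extension splits after pull-back to $\cO(G+C)$. Since $\operatorname{Hom}(\cO(G),\cO)=0$, the inclusion $\cO(G)\to\mathcal E$ factors through $\cO(G+C)$. This is impossible, as its cokernel is torsion free. Thus $\sigma(\lambda)|_C\neq0$, and $(M-D_\lambda)\cdot C\leq0$.

Let $M=P+N$ be the Zariski decomposition. We claim that $D_\lambda\leq N$. Write $D_\lambda-N=D_+-D_-$, with $D_\pm$ effective and without common components. The inequality $P\cdot(M-2D_\lambda)>0$ gives $0\leq P\cdot D_+<P^2/2$. The inequality $(M-D_\lambda)\cdot D_+\leq0$ and the Hodge index theorem give
$$P\cdot D_+\leq D_+^2\leq\frac{(P\cdot D_+)^2}{P^2}.$$
Therefore $P\cdot D_+=D_+^2=0$, which forces $D_+=0$.

If $N'$ is any divisor supported on $N$, then $P\cdot(N'-M)=-P^2<0$, so that $H^0(S,\cO(N'-M))=0$. Consequently $\sigma(\lambda)$ is the only section of $\mathcal K_k/\cO_S(-M)$ which is supported on $N$ and has boundary $\psi(\lambda)$. It follows that $\sigma(\lambda)$ depends $\C$-linearly on $\lambda$. For a general $\lambda^*\in\Lambda$ the pole order along each component of $N$ is then maximal, and we can take $D=D_{\lambda^*}$.
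\end{proof}

We write
$$D\sim bH-\sum\delta_iE_i,\qquad\nu_0=k-2b,\qquad\nu_i=\mu_i-2\delta_i.$$
By a) we have
\begin{equation}\label{eq:nu}
\nu_0^2>\sum_{i=1}^s\nu_i^2\qquad\text{and}\qquad\nu_0\geq\sqrt\Delta>1.
\end{equation}
By c), if $E_i$ is a component of $D$, then $\delta_i\geq\mu_i$. In particular all $\delta_i$ are nonnegative.

Let $g$ be an equation of the image of $D$ in $\P^2_K$. It has degree $b$ and annihilates the polar parts $\sigma(\lambda)\in\cP_k$. We have $b\geq1$, since otherwise these polar parts would vanish, against Lemma \ref{lem:psi}.

\subsection{Differential equations for polar parts}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop:pde}
Let $\lambda\in\Lambda$ and $\sigma=\sigma(\lambda)\in\cP_k$. Then for all $\alpha$, $\beta$ and $v$ we have
$$(k-1)\nabla_{\alpha v}\sigma+\partial_\alpha T_v\sigma=0\qquad\text{and}\qquad\sum_wa_{\beta w}T_w\sigma=(k-1)y_\beta\sigma.$$
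\end{proposition}

\begin{proof}
Consider first $\ell=(Ax)_\beta$. The polar part $\nabla_{\alpha\ell}\sigma+\partial_\alpha(y_\beta\sigma)\in\cP_k$ has zero boundary by Lemma \ref{lem:psi}, and it is annihilated by $g^2$. As $2b<k$, it vanishes by Lemma \ref{lem:unique}. Multiplying by $y_\alpha$ and summing over $\alpha$, we get $T_\ell\sigma=(k-1)y_\beta\sigma$. This is the second equation.

For an arbitrary $\ell$ put
$$\rho_\alpha=(k-1)\nabla_{\alpha\ell}\sigma+\partial_\alpha T_\ell\sigma.$$
By \eqref{eq:psi} this polar part has zero boundary, so we may regard it as a rational function of degree $-k$. It depends $K$-linearly on $\ell$ and, by the previous paragraph, it vanishes for $\ell=(Ax)_\beta$. Euler's formula gives $\sum y_\alpha\rho_\alpha=0$. Hence
$$\omega=\sum_\alpha\rho_\alpha\,\dd y_\alpha$$
is a rational section of $\Omega^1_{\P^2_K}(1-k)$. We have to show that $\omega=0$.

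Let $\Omega^{\log}$ be the $\cO_S$-module generated by $\Omega^1_S$ and the forms $\dd f/f$, where $f$ is a local equation of a divisor supported on $D+\sum E_i$. If $G$ is such a divisor, then $\dd$ maps $\cO(G)$ to $\Omega^{\log}(G)$. Near $E_i$ we also have $\dd u_1,\dd u_2\in\Omega^{\log}(-E_i)$. We claim that
\begin{equation}\label{eq:claim}
\omega\in H^0(S,\Omega^{\log}(-F)),\qquad\text{where}\quad F=M-2D-H+\sum_{\nu_i>0}E_i.
\end{equation}
We check this in three situations. In each of them we trivialize $\cO(H)$ by setting one coordinate equal to $1$.

\medskip
\textbf{Case 1.} \emph{Points of $V$.} The polar parts $\nabla_{\alpha\ell}\sigma$ and $T_\ell\sigma$ have local representatives $f_\alpha$ and $f$ in $\cO(2D)$. Up to a regular form, $\omega$ equals $(k-1)\sum f_\alpha\dd y_\alpha+\dd f$. This lies in $\Omega^{\log}(2D)$.

\medskip
\textbf{Case 2.} \emph{Points of $E_i$, where $\nu_i\leq0$.} Write $E=E_i$ and $\mu=\mu_i$, and set $y_0=1$. Subtracting a multiple of $(Ax)_0$ from $\ell$ does not change $\omega$, so we may assume that $\ell(p_i)=0$. Then the derivations $\nabla_{\alpha\ell}$ annihilate $Ap_i$, and therefore $u_1$ and $u_2$. It follows that $\nabla_{\alpha\ell}$ and $T_\ell$ preserve all the sheaves $\cO_{S_i}(\nu E)$. Thus $\nabla_{\alpha\ell}\sigma$ and $T_\ell\sigma$ are sections of $\cO(2D+\mu E)/\cO(\mu E)$ on $S_i$. Let $f_\alpha$ and $f$ again denote local representatives.

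The operator $\partial/\partial u_\beta$ maps $\cO(\nu E)$ to $\cO((\nu+1)E)$. So for $\beta=1,2$ the local functions
\begin{equation}\label{eq:error}
\varepsilon_\beta=\rho_\beta-(k-1)f_\beta-\partial f/\partial u_\beta
\end{equation}
agree modulo $\cO((\mu+1)E)$, and they are regular off $E$. Hence they define a section of $\cO((\mu+1+j)E)/\cO((\mu+1)E)$ for some $j\geq0$. This sheaf is filtered by line bundles of negative degree on $E$, so the section is zero. Thus $\varepsilon_\beta\in\cO((\mu+1)E)$, and
\begin{equation}\label{eq:omega}
\omega=\dd f+\sum_{\beta=1}^2\big((k-1)f_\beta+\varepsilon_\beta\big)\dd u_\beta
\end{equation}
lies in $\Omega^{\log}(2D+\mu E)$, as required.

\medskip
\textbf{Case 3.} \emph{Points of $E_i$, where $\nu_i>0$.} We keep the set-up of Case 2, but now we have to gain one order along $E$. Since $\delta_i<\mu$, the curve $E$ is not a component of $D$. So the sequence
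$$0\to\cO(\mu E)\to\cO(2D+\mu E)\to\cO_{2D}(2D+\mu E)\to0$$
stays exact after restriction to $E$.

The boundary of $T_\ell\sigma$ is $(k-1)\psi(\ell\lambda)$. Because $\ell(p_i)=0$, its component at $q_i$ is annihilated by $\fn_i^{\mu-2}$. By \eqref{eq:order} it comes from $H^1(S_i,\cO((\mu-1)E))$, so it restricts to zero in $H^1(E,\cO_E(-\mu))$. Therefore the restriction of $T_\ell\sigma$ to $2D\cap E$ comes from
$$H^0(E,\cO_E(2D+\mu E))=H^0(E,\cO_E(-\nu_i))=0.$$
This shows that $T_\ell\sigma$ is a section of $\cO(2D+(\mu-1)E)/\cO((\mu-1)E)$.

We choose the representatives $f$ accordingly. The functions \eqref{eq:error} now agree modulo $\cO(\mu E)$, and the argument of Case 2 gives $\varepsilon_\beta\in\cO(\mu E)$. By \eqref{eq:omega} we get $\omega\in\Omega^{\log}(2D+(\mu-1)E)$. This proves \eqref{eq:claim}.

\medskip
We have
$$F\sim(\nu_0-1)H-\sum_{\nu_i>0}(\nu_i-1)E_i+\sum_{\nu_i\leq0}|\nu_i|E_i.$$
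If $\nu_i>0$, then $\nu_i<\nu_0$ by \eqref{eq:nu}, so that $0\leq\nu_i-1\leq\nu_i(\nu_0-1)/\nu_0$. Using \eqref{eq:nu} again, we obtain
$$\sum_{\nu_i>0}(\nu_i-1)^2<(\nu_0-1)^2.$$
Hence $F$ is big. On a log resolution of $D+\sum E_i$, sections of $\Omega^{\log}$ pull back to logarithmic forms. Theorem \ref{thm:bs} and \eqref{eq:claim} now give $\omega=0$.
\end{proof}

For $m\geq1$ let $\cS_m\subset\cP_m$ be the complex vector space of polar parts $\rho$ such that $g\rho=0$ and
\begin{equation}\label{eq:pde}
(m-1)\nabla_{\alpha v}\rho+\partial_\alpha T_v\rho=0\quad\text{for all }\alpha,v.
\end{equation}
We have just shown that $\sigma(\lambda)\in\cS_k$.

Let $h$ be an irreducible factor of $g$, of multiplicity $j$, and let $C$ be the curve $h=0$. For a polar part $\rho$ with $g\rho=0$, let $\lead(\rho)$ be the class of $h^j\rho$ in the fraction field of $K[y_0,y_1,y_2]/(h)$. It is computed from any representative of $\rho$ at the generic point of $C$.

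\begin{lemma}\label{lem:lift}
There is a vector $\xi=(\xi_0,\dots,\xi_n)$ of elements of degree $1$ of this fraction field such that, on $C$,
\begin{equation}\label{eq:xi}
\nabla_{\alpha v}h=-\xi_v\,\partial_\alpha h\qquad\text{and}\qquad A\xi=y.
\end{equation}
For $m\geq2$ and $\rho\in\cS_m$ we have $T_v\rho\in\cS_{m-1}$ and
\begin{equation}\label{eq:lead}
\lead(T_v\rho)=(m-1)\,\xi_v\lead(\rho).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:D}\,c), some $\sigma=\sigma(\lambda)$ has a pole of order exactly $j$ along $C$. Suppose that $h$ does not divide $T_vh$. Then $T_v\sigma$ has a pole of order $j+1$, and some $\partial_\alpha T_v\sigma$ has a pole of order $j+2$. But $\nabla_{\alpha v}\sigma$ has a pole of order at most $j+1$, which contradicts \eqref{eq:pde}. So $h$ divides $T_vh$. This holds for every factor of $g$, hence $g$ divides $T_vg$. Therefore $g\rho=0$ implies $gT_v\rho=0$.

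For $\rho\in\cS_m$, the terms of order $j+1$ in \eqref{eq:pde} now give
$$(m-1)\lead(\rho)\,\nabla_{\alpha v}h+\lead(T_v\rho)\,\partial_\alpha h=0\quad\text{on }C.$$
Taking $\rho=\sigma$, we get the first part of \eqref{eq:xi} with $\xi_v=\lead(T_v\sigma)/((k-1)\lead(\sigma))$. Then \eqref{eq:lead} follows for every $\rho$, since some $\partial_\alpha h$ is nonzero on $C$. The second equation of Proposition \ref{prop:pde} gives $A\xi=y$.

It remains to check \eqref{eq:pde} for $T_w\rho$. Put $\rho'=T_w\nabla_{\alpha v}\rho$ and $\rho''=T_v\nabla_{\alpha w}\rho$. The commutation rules and \eqref{eq:pde} give
$$\partial_\alpha T_wT_v\rho=\rho''-(m-1)\rho',\qquad\partial_\alpha T_vT_w\rho=\rho'-(m-1)\rho''.$$
The left sides are equal, so $\rho'=\rho''$. Hence $\partial_\alpha T_v(T_w\rho)=-(m-2)\nabla_{\alpha v}(T_w\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
By \eqref{eq:nu} we have $2b\leq k-\sqrt\Delta$, so $1\leq b<k-e$. Choose a curve $C$ along which one of the polar parts $\sigma(\lambda^1),\dots,\sigma(\lambda^r)\in\cP_k$ has a pole, and let $j'\geq1$ be the highest order of these poles. Let $h$ and $\xi$ be as in Lemma \ref{lem:lift}. Write $\lead'(\rho)$ for the class of $h^{j'}\rho$ on $C$, when $\rho$ has a pole of order at most $j'$. Since $h$ divides $T_vh$, the operators $T_v$ do not raise pole orders along $C$. The terms of order $j'+1$ in \eqref{eq:pde}, together with \eqref{eq:xi}, show that \eqref{eq:lead} holds for $\lead'$ as well.

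Let $(F_1,\dots,F_r)\in\Syz_e$ and put
$$\rho=\sum_{l=1}^rF_l(T_0,\dots,T_n)\,\sigma(\lambda^l)\in\cS_{k-e}.$$
By \eqref{eq:psi}, its boundary is $(k-1)\cdots(k-e)\,\psi(\sum F_l\lambda^l)=0$. Since $g\rho=0$ and $b<k-e$, Lemma \ref{lem:unique} gives $\rho=0$. Taking leading terms, we find
$$\sum_{l=1}^rF_l(\xi)\,\lead'(\sigma(\lambda^l))=0.$$
The coefficients $\lead'(\sigma(\lambda^l))$ are not all zero, and they do not depend on the chosen element of $\Syz_e$. So the $K(C)$-valued point $[\xi]$ lies in the closed subset of $\P^n$ where $\Syz_e$ does not generate $\cO(e)^{\oplus r}$.

If this subset were finite, then $[\xi]$ would be a complex point $p$. By \eqref{eq:xi}, the generic point $[y]$ of the curve $C$ would then equal the $K$-point $[Ap]$, which is absurd.
\end{proof}

\section{Threefolds with $\sum(m_i-1)^2<(d-1)^2$}\label{sec:main}

We now turn to the Main Theorem. We embed $Y$ in $\P^n$ by $L$ and write $\cO_Y(1)=L$. Let $\varphi\in H^0(Y,\cO_Y(d))$ be an equation of $X$, and let $p_1,\dots,p_s$ be its singular points. Being an ample divisor with isolated singularities, $X$ is connected and normal.

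Let $\pi:\tY\to Y$ be the blow-up of the points $p_i$. In this section $E_i\cong\P^3$ denotes its exceptional divisor over $p_i$, and $E=\sum E_i$. The strict transform $\tX$ of $X$ is smooth, and $\Sigma_i=\tX\cap E_i$ is a smooth surface of degree $m_i$ in $E_i$. The conormal sequence is
\begin{equation}\label{eq:conormal}
0\to\cO_{\tX}(-\tX)\to\Omega^1_{\tY}|_{\tX}\to\Omega^1_{\tX}\to0.
\end{equation}

We first describe the sections which replace the partial derivatives of $\varphi$. Four linear forms $\ell_0,\dots,\ell_3$ define a twisted form
$$\theta=\sum_{j=0}^3(-1)^j\ell_j\,\dd\ell_0\wedge\dots\wedge\widehat{\dd\ell_j}\wedge\dots\wedge\dd\ell_3\in H^0(Y,\Omega^3_Y(4)).$$
In a local trivialization of $L$ put
$$J_\theta=4\,\dd\varphi\wedge\theta-d\cdot\varphi\,\dd\theta.$$
If the trivialization changes by a unit $u$, then $\varphi$, $\theta$ and $J_\theta$ are multiplied by $u^d$, $u^4$ and $u^{d+4}$. So $J_\theta\in H^0(Y,\omega_Y(d+4))$. This section vanishes to order at least $m_i-1$ at $p_i$.

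The sections $J_\theta$ have no other common zeros. At a point outside $X$, take $\ell_0,\dots,\ell_3$ to be local coordinates centred there. At a smooth point of $X$, take $\ell_0$ nonzero at the point and $\ell_1,\ell_2,\ell_3$ local coordinates on $X$ centred there.

\begin{proposition}\label{prop:defect}
Let $Z=\sum(2m_i-3)p_i$, a fat point scheme in $Y$. If $X$ is not factorial, then there is a nonzero linear form $\lambda$ on $H^0(\omega_Y(2d)|_Z)$ such that
\begin{itemize}
\item[a)] $\lambda$ vanishes on the image of $H^0(Y,\omega_Y(2d))$;
\item[b)] $\lambda(J_\theta f)=0$ for all $\theta$ and all $f\in H^0(\cO_Z(d-4))$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a Weil divisor on $X$ which is not Cartier. Let $\mathcal N$ be the line bundle of its strict transform on $\tX$. Let $\kappa\in H^2(\tX,\cO_{\tX}(-\tX))$ be the image of $c_1(\mathcal N)\in H^1(\tX,\Omega^1_{\tX})$ under the boundary map of \eqref{eq:conormal}.

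We claim that $\kappa\neq0$. Otherwise, comparing \eqref{eq:conormal} with the conormal sequence of $\Sigma_i\subset\P^3$, we see that $c_1(\mathcal N|_{\Sigma_i})$ comes from $H^1(\Omega^1_{\P^3}|_{\Sigma_i})$. This group is spanned by the hyperplane class, because $H^2(\P^3,\Omega^1_{\P^3}(-m_i))=0$. By the Lefschetz theorem the cokernel of $H^2(\P^3,\Z)\to H^2(\Sigma_i,\Z)$ is torsion free, and $\Pic(\Sigma_i)$ embeds in $H^2(\Sigma_i,\Z)$. So $\mathcal N|_{\Sigma_i}$ is a power of $\cO_{\Sigma_i}(1)=\cO_{\Sigma_i}(-\Sigma_i)$. After twisting by exceptional divisors we may assume that $\mathcal N$ is trivial on each $\Sigma_i$. As $H^1(\Sigma_i,\cO(j))=0$ for all $j$, a trivialization extends to all infinitesimal neighbourhoods of $\Sigma_i$. By the theorem on formal functions, $\mathcal N$ is trivial over a Zariski neighbourhood of each $p_i$. Then our divisor is Cartier, a contradiction.

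We have $\omega_{\tY}=\pi^*\omega_Y(3E)$. Hence $\pi_*\omega_{\tY}(2\tX)=\mathcal I_Z\otimes\omega_Y(2d)$, and the higher direct images vanish. Consider the maps
\begin{equation}\label{eq:maps}
H^0(\omega_Y(2d)|_Z)\to H^1(Y,\mathcal I_Z\otimes\omega_Y(2d))=H^1(\tY,\omega_{\tY}(2\tX))\to H^1(\tX,\omega_{\tX}(\tX)).
\end{equation}
The first one is onto by Kodaira vanishing. The second one is onto because $H^2(\tY,\omega_{\tY}(\tX))=0$. Indeed, the bundle $\omega_{\tY}(\tX)=\pi^*(\omega_Y(d))(\sum(3-m_i)E_i)$ has no higher direct images, its direct image has finite colength in $\omega_Y(d)$, and $H^2(Y,\omega_Y(d))=0$.

By Serre duality, $\kappa$ is a nonzero linear form on the last space in \eqref{eq:maps}. Let $\lambda$ be its pull-back to the first space. Then $\lambda\neq0$, and a) holds.

To prove b), note that $J_\theta$ lifts to a section $\widetilde J$ of $\pi^*(\omega_Y(d+4))(-\sum(m_i-1)E_i)$. The pull-back of a $3$-form vanishes to order at least $2$ along $E$. So the wedge product with $\pi^*\theta$ defines a map
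$$\Omega^1_{\tY}|_{\tX}\to\big(\omega_{\tY}\otimes\pi^*L^4\big)(-2E)|_{\tX}.$$
Its composition with the first map of \eqref{eq:conormal} is multiplication by $\widetilde J/4$. Since $\kappa$ maps to zero in $H^2(\Omega^1_{\tY}|_{\tX})$, we get $\widetilde J\kappa=0$.

Put $Z'=\sum(m_i-2)p_i$. Multiplication by $J_\theta$ maps $\mathcal I_{Z'}(d-4)$ to $\mathcal I_Z\otimes\omega_Y(2d)$. So the image of $J_\theta f$ in $H^1(\tY,\omega_{\tY}(2\tX))$ is $\widetilde J\eta$, where
$$\eta\in H^1(Y,\mathcal I_{Z'}(d-4))=H^1\Big(\tY,\pi^*L^{d-4}\big(-\textstyle\sum(m_i-2)E_i\big)\Big)$$
is the boundary of $f|_{Z'}$. Therefore $\lambda(J_\theta f)=\langle\widetilde J\kappa,\eta|_{\tX}\rangle=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $X$ is not factorial, and let $\lambda$ be as in Proposition \ref{prop:defect}. Put
$$e=d-1,\qquad k=2d-2,\qquad\mu_i=2m_i-2.$$
By \eqref{eq:main} we have $e\geq1$ and $\Delta\geq4$. Moreover $2e=k<k+\sqrt\Delta$.

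By Kodaira vanishing, the sheaf $\omega_Y(5)$ on $\P^n$ is $0$-regular in the sense of Castelnuovo and Mumford. A basis $\tau_1,\dots,\tau_r$ of its global sections therefore gives an exact sequence
$$0\to\mathcal M\to\cO_{\P^n}^{\oplus r}\to\omega_Y(5)\to0,$$
and the cohomology sequence shows that $\mathcal M$ is $1$-regular. Hence $\mathcal M(e)$ is globally generated, and the map
\begin{equation}\label{eq:onto}
R_e^{\oplus r}\to H^0(Y,\omega_Y(d+4)),\qquad(F_j)\mapsto\sum F_j\tau_j,
\end{equation}
is onto, see \cite[Theorem 1.8.3]{Laz}.

For $f\in\bigoplus_i\cO_{\P^n,p_i}(2d-5)$ put $\lambda^j(f)=\lambda(\tau_jf|_Z)$. By Proposition \ref{prop:defect}\,a), each $\lambda^j$ is a relation of degree $k-3$ supported on $\sum(\mu_i-1)p_i\subset\P^n$. These relations are not all zero, because the $\tau_j$ generate $\omega_Y(5)$.

By Proposition \ref{prop:defect}\,b), the space $\Syz_e$ contains the full preimage under \eqref{eq:onto} of the span of the sections $J_\theta$. So the subsheaf of $\cO_{\P^n}(e)^{\oplus r}$ generated by $\Syz_e$ contains $\mathcal M(e)$, and it maps onto $\omega_Y(d+4)$ away from $p_1,\dots,p_s$. Thus $\Syz_e$ generates $\cO_{\P^n}(e)^{\oplus r}$ outside a finite set. This contradicts Theorem \ref{thm:base}.

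Hence $\Cl(X)=\Pic(X)$. The map $\Pic(Y)\to\Pic(X)$ is an isomorphism by the Grothendieck--Lefschetz theorem for reduced ample divisors of dimension at least $3$ in a smooth variety \cite[Example 3.1.25]{Laz}.
\end{proof}

The following standard construction shows in what sense \eqref{eq:main} is optimal.

\begin{proposition}[Threefolds containing a plane]\label{prop:sharp}
Suppose that $Y$ contains a plane $\Pi$. Let $c_1,c_2\in\Z$ be the Chern classes of $N^*_{\Pi/Y}(1)$. For $d\geq2$, a general $X\in|dL|$ containing $\Pi$ is not factorial, and its singularities are exactly
$$(d-1)^2+c_1(d-1)+c_2$$
nodes. For $(Y,L)=(\P^4,\cO(1))$ this number is $(d-1)^2$.
\end{proposition}

\begin{proof}
The sheaf $\mathcal I_{\Pi/Y}(1)$ is globally generated, so $c_1,c_2\geq0$. By Bertini's theorem $X$ is smooth off $\Pi$, and the section of $N^*_{\Pi/Y}(d)$ induced by its equation has only simple zeros. These zeros are the singular points of $X$, and they are nodes. Their number is $c_2(N^*_{\Pi/Y}(d))$, which is the positive integer in the statement. A smooth divisor through a singular point is not Cartier, so $X$ is not factorial. In $\P^4$ the bundle $N^*_{\Pi/Y}(1)$ is trivial.
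\end{proof}

\begin{remark}
Equality in \eqref{eq:main} also occurs for higher multiplicities. Non-factorial hypersurfaces in $\P^4$ with $s$ ordinary $m$-fold points and $s(m-1)^2=(d-1)^2$ are constructed in \cite[Section 5]{PRS}.
\end{remark}

\section{Complete intersections and fat points}

It remains to prove Theorems A and B.

\begin{proof}[Proof of Theorem A]
The hypothesis forces $d\geq2$. Suppose that $X$ is not factorial. We have $\omega_Y=\cO_Y(t-5)$. So the form $\lambda$ of Proposition \ref{prop:defect} defines a nonzero relation of degree $k-3$ supported on $\sum(\mu_i-1)p_i\subset\P^n$, where
$$k=2(d-1)+t,\qquad\mu_i=2m_i-2.$$
The hypothesis gives $\Delta\geq t^2+4$. For $e=d-1+t$ we then have $2e=k+t<k+\sqrt\Delta$.

We apply Theorem \ref{thm:base} with $r=1$. The space $\Syz_e$ contains all forms of degree $e$ vanishing on $Y$. These cut out $Y$, since $e\geq d_j$ for all $j$. As $Y$ is projectively normal, $\Syz_e$ also contains lifts of all the sections $J_\theta\in H^0(Y,\cO_Y(e))$. So the base locus of $\Syz_e$ is finite, a contradiction. The statement on class groups follows as before.
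\end{proof}

\begin{proof}[Proof of Theorem B]
We are in the situation of Section \ref{sec:prelim}, and we use its notation. We know that $0<b<k/2$ and $\delta_i\geq0$. By Proposition \ref{prop:D}\,c),
$$b(k-b)-\sum\delta_i(\mu_i-\delta_i)=(M-D)\cdot D\leq0.$$
The plane curve $g=0$ has multiplicity at least $\delta_i$ at $q_i$. We show that each of its components $C=\{h=0\}$ lifts to a curve $C'\subset\P^n_K$ with
$$\deg C'=\deg C\qquad\text{and}\qquad\mult_{p_i}C'\geq\mult_{q_i}C.$$

Fix a closed point of the normalization of $C$, with local parameter $z$. Extend the derivations $\nabla_{\alpha v}$ to $K(C)$ by $\nabla_{\alpha v}z=0$. They then act on power series in $z$ coefficient by coefficient. Let $\eta\in K(C)^3$ be homogeneous coordinates of the map to $\P^2_K$, regular and not all zero at our point. Differentiating $h(\eta)=0$ and using \eqref{eq:xi}, we get
\begin{equation}\label{eq:regular}
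\xi_v(\eta)\,(\partial_\alpha h)(\eta)=\sum_\beta(\partial_\beta h)(\eta)\,\nabla_{\alpha v}\eta_\beta.
\end{equation}
Choose $\alpha$ so that $(\partial_\alpha h)(\eta)$ has the least order. Then \eqref{eq:regular} shows that all $\xi_v(\eta)$ are regular at our point. They do not all vanish there, because $A\xi(\eta)=\eta$. So $\xi$ defines a morphism from the normalization of $C$ to $\P^n_K$, given by sections of the pull-back of $\cO_{\P^2}(1)$. Its composition with $A$ is the normalization map. Hence it is birational onto a curve $C'$ of the same degree as $C$.

Suppose that our point corresponds to a branch of multiplicity $j$ through $q_i$. We can choose $\eta\equiv Ap_i\pmod{z^j}$. Modulo $z^j$, the element $\nabla_{\alpha v}\eta_\beta$ is then the $v$-th coordinate of $p_i$ if $\beta=\alpha$, and zero otherwise. So \eqref{eq:regular} gives $\xi(\eta)\equiv p_i\pmod{z^j}$. Summing over the branches, we obtain $\mult_{p_i}C'\geq\mult_{q_i}C$.

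The sum of the curves $C'$, taken with the multiplicities of the factors of $g$, is the required cycle over $K$. Finally, $K$ and $\C$ are algebraically closed fields of characteristic $0$ and of the same uncountable cardinality. So there is an isomorphism $K\to\C$ fixing the coordinates of $p_1,\dots,p_s$, and it carries this cycle to a complex one.
\end{proof}

\begin{remark}
The Main Theorem gives the best bound on $\sum(m_i-1)^2$ that depends on $d$ alone. On an individual fourfold the best bound can be larger, as Theorem A shows. If $Y$ contains a plane, Proposition \ref{prop:sharp} determines it up to a term linear in $d$. We do not determine its exact value for each $Y$.
\end{remark}

\end{document}
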